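# A short proof that hamiltonian saturation numbers have order $n^\ell$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruciński and Żak recently proved that the minimum number of edges in an $\ell$-hamiltonian saturated $k$-uniform hypergraph on $n$ vertices is $\Theta(n^\ell)$ whenever $k\ge3$ and $k/2\le\ell<k$. We give a short, self-contained proof. It works without change for all $2\le\ell<k$. Together with the known case $\ell=1$, this proves their conjecture in full.

## 1. Introduction

A *$k$-graph* is a $k$-uniform hypergraph, which we identify with its edge set. Let $1\le\ell<k$, put $d=k-\ell$, and let $n$ be divisible by $d$. An $n$-vertex $k$-graph is *$\ell$-hamiltonian* if its vertices have a cyclic ordering $v_1,\dots,v_n$ in which all the sets
$$\{v_{jd+1},\dots,v_{jd+k}\},\qquad 0\le j<n/d,$$
are edges, with indices taken modulo $n$. These edges form a *Hamilton cycle*. A $k$-graph is *$\ell$-hamiltonian saturated* if it is not $\ell$-hamiltonian but becomes so when any missing edge is added. Let $\operatorname{sat}(n,k,\ell)$ be the minimum number of edges in such a $k$-graph on $n$ vertices.

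### Previous results

For graphs, $\operatorname{sat}(n,2,1)=\lceil 3n/2\rceil$ for large $n$, by work of Clark, Entringer and Shapiro [1, 2]. The hypergraph problem goes back to Katona and Kierstead [3]. Ruciński and Żak [4] observed that $\operatorname{sat}(n,k,\ell)=\Omega(n^\ell)$ and conjectured that this is the correct order for all $k\ge3$ and $1\le\ell<k$. They proved the general upper bound $O(n^{(k+\ell)/2})$ in [5]. The conjecture has been confirmed for:

- $\ell=k-1$, by Żak [9];
- $\ell=1$ and $\ell\ge0.8k$, in [4];
- $\ell=k/2$, in [6];
- $(k-1)/3\le\ell<(k-1)/2$, in [7].

Most recently, Ruciński and Żak [8, Theorem 1.1] established it for all $k\ge3$ and $k/2\le\ell\le k-1$, relying on [6] and [9] for $\ell=k/2$ and for $k\le4$. They state that they intend to treat $2\le\ell<k/2$ in a separate paper, and expect that range to need a different approach.

### What is new

**Theorem.** *Let $2\le\ell<k$, and let $n\ge121k^4$ be divisible by $k-\ell$. Then*
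$$\binom{k}{\ell}^{-2}\binom n\ell\ \le\ \operatorname{sat}(n,k,\ell)\ \le\ \binom{120k^2\ell}{k}\,n^\ell .$$
*In particular, $\operatorname{sat}(n,k,\ell)=\Theta(n^\ell)$.*

Since $k\ge3$ and $\ell\ge k/2$ imply $\ell\ge2$, this contains the whole of [8, Theorem 1.1]. It also covers $2\le\ell<(k-1)/3$ and $\ell=(k-1)/2\ge2$, which to my knowledge were open. With the result $\operatorname{sat}(n,k,1)=\Theta(n)$ of [4], it proves the conjecture. The proof of the theorem itself uses no outside result.

The proof in [8] starts from a maximally non-hamiltonian graph of bounded degree. It tunes the sizes of the vertex classes so that every cycle is too short, while one new edge permits a spanning cycle. This needs two extremal path-length functions, a theory of admissible sequences, and several matching lemmas.

We use a different obstruction, which needs none of these tools. One special vertex lies only in edges that we call *traps*. A Hamilton cycle would have to enter and leave a family of traps through two disjoint *gates*, but any two gates of the same family intersect. A typical new edge joins two different families of traps. A cycle can then enter through a gate of one family and leave through a gate of the other.

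Three ingredients come from the work of Ruciński and Żak:

- the double count for the lower bound [4];
- the device of extending an explicit non-hamiltonian $k$-graph to a maximal one (see [7, 8]);
- edges having more than $k-\ell$ vertices in the first vertex class they meet, and the fact that this class cannot change along a path of such edges. Our traps are a variant of the family $H_2$ in [8, Section 3.2].

### Paths

The *windows* of a sequence $v_1\dots v_p$ of distinct vertices, where $p\ge k$ and $p\equiv\ell\pmod d$, are the sets $\{v_{jd+1},\dots,v_{jd+k}\}$ for $0\le j\le(p-k)/d$. The sequence is a *path* in a $k$-graph if all its windows are edges. The reverse of a path is a path. If the last $\ell$ vertices of one path are, in order, the first $\ell$ vertices of another, and the paths are otherwise disjoint, then they glue to a single path.

## 2. The construction

Fix $k,\ell,n$ as in the theorem. The vertex set is $[n]=\{1,\dots,n\}$ with its natural order, and the special vertex is $z=n$.

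Let $m=\lfloor (n-1)/(60k^2)\rfloor$ and $M=12km$. Split $[n-1]$ into consecutive intervals $B_1,\dots,B_M$, called *blocks*, each of size between $5k$ and $10k$. Call a set *local* if it is contained in the union of two consecutive blocks. In particular, no local set contains $z$.

Group the blocks, $12k$ at a time, into consecutive intervals $U_1,\dots,U_m$, called *clusters*. Each cluster has at most $D:=120k^2$ vertices.

In each cluster $U_i$, let $X_i$ consist of $k$ vertices of its first block. Choose one vertex from each of its blocks numbered $3,5,\dots,12k-1$, and split these $6k-1$ vertices into sets $Y_i$ and $S_i$ with
$$|Y_i|=k-1,\qquad |S_i|=5k.$$
The spacing ensures that
$$\text{every local pair of distinct vertices of }X_i\cup Y_i\cup S_i\text{ lies in }X_i. \tag{1}$$

Let $F$ be the $k$-graph with the following three kinds of edges. An edge may be of more than one kind.

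- **Local edges:** all local $k$-sets.
- **$i$-gates**, for $i\in[m]$: all $k$-subsets of $X_i\cup Y_i$.
- **$i$-traps**, for $i\in[m]$: all $k$-sets $f$ such that $\min f\in U_i$, $|f\setminus U_i|\le\ell-1$, and $f$ has no local $\ell$-subset.

Since $|X_i\cup Y_i|=2k-1$, any two $i$-gates intersect.

**Lemma 1.** *$F$ is not $\ell$-hamiltonian.*

*Proof.* We first show that
$$\text{an edge }f'\text{ sharing at least }\ell\text{ vertices with an }i\text{-trap }f\text{ is an }i\text{-trap or an }i\text{-gate.} \tag{2}$$
The edge $f'$ is not local, because $f$ has no local $\ell$-subset. It meets $U_i$, because $|f\setminus U_i|<\ell$. If $f'$ is a $j$-gate, then $f'\subseteq U_j$, so $j=i$. If $f'$ is a $j$-trap, then $\min f'\in U_j$ gives $j\le i$, and by symmetry $i\le j$. This proves (2).

Suppose that $f_0,f_1,\dots,f_r=f_0$ are the consecutive edges of a Hamilton cycle in $F$, where $r=n/d$ and $z\in f_0$. Only traps contain $z$, so $f_0$ is an $i$-trap for some $i$. Each vertex lies in at most $k$ edges of the cycle, and $r>k(D+1)$. Hence some edge $f_b$ is disjoint from $U_i\cup\{z\}$. This edge is neither an $i$-trap nor an $i$-gate.

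Walk along the cycle from $f_0$ to $f_b$ in each of the two directions. By (2), the first edge that is not an $i$-trap is an $i$-gate. We thus find $i$-gates $f_a$ and $f_c$ with $0<a<b<c<r$.

None of $f_a,f_b,f_c$ contains $z$. When the cyclic ordering is cut open at $z$, they therefore become three intervals of length $k$, in this order. Consequently $f_a\cap f_c\subseteq f_b$. Since also $f_a\cap f_c\subseteq U_i$, the two $i$-gates are disjoint, a contradiction. $\square$

## 3. Adding an edge

The next lemma extends a non-local $\ell$-set, through traps and then a gate, to a local one.

**Lemma 2.** *Let $e$ be a $k$-set with $|e\cap U_i|\le d$. Let $\{x_1,\dots,x_\ell\}$ be a non-local $\ell$-subset of $e$ whose smallest element is $x_\ell\in U_i$. Then $F$ contains a path*
$$x_1\dots x_\ell\ s_1\dots s_t\ g_1\dots g_k,\qquad t\ge2k,$$
*in which all the $s_j$ and $g_j$ lie in $(X_i\cup Y_i\cup S_i)\setminus e$ and the last $\ell$ vertices form a local set. If $z\notin e$, the sequence remains a path in $F$ when $s_k$ is replaced by $z$.*

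*Proof.* Since $|e\cap U_i|\le k-\ell$, we have
$$|X_i\setminus e|\ge\ell,\qquad |Y_i\setminus e|\ge\ell-1\ge1,\qquad |(X_i\cup Y_i)\setminus e|\ge k.$$
So there is an $i$-gate disjoint from $e$ that can be ordered as $g_1,\dots,g_k$ with $g_1\in Y_i$ and the last $\ell$ vertices in $X_i$. These last $\ell$ vertices form a local set. By (1), the set $\{g_1,\dots,g_\ell\}$ is not local.

Choose $t$ with $2k\le t\le3k$ and $d\mid t+k$. For each $v\in e$, there are at most two vertices $s\in S_i$ for which $\{v,s\}$ is local, counting $s=v$ if $v\in S_i$. Discard all these vertices from $S_i$. At least $3k$ remain, and we choose distinct $s_1,\dots,s_t$ among them. By this choice and (1), no $s_j$ forms a local pair with another vertex of our sequence.

The length of the sequence is congruent to $\ell$ modulo $d$, and its last window is the gate. Every other window $f$ lies within
$$x_1\dots x_\ell\ s_1\dots s_t\ g_1\dots g_\ell .$$
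We check that $f$ is an $i$-trap. Only $x_1,\dots,x_{\ell-1}$ can lie outside the interval $U_i$, and they are larger than $x_\ell\in U_i$. Hence $|f\setminus U_i|\le\ell-1$ and $\min f\in U_i$. A local $\ell$-subset of $f$ could contain no $s_j$, because $\ell\ge2$. As $t\ge k$, the window cannot meet both the $x$'s and the $g$'s. Such a subset would therefore be $\{x_1,\dots,x_\ell\}$ or $\{g_1,\dots,g_\ell\}$, and neither is local. So $f$ is an $i$-trap.

Finally, replace $s_k$ by $z$. As $t\ge2k$, each affected window consists of $z$ and $k-1$ vertices of $S_i$. It has its minimum in $U_i$, has only $1\le\ell-1$ vertex outside $U_i$, and contains no local pair. So it is still an $i$-trap. $\square$

Call a $k$-set *spread* if it contains vertices $w_0<w_1<\dots<w_\ell$ with $w_j-w_{j-1}\ge D$ for $1\le j\le\ell$.

**Lemma 3.** *If $e$ is spread, then $F+e$ is $\ell$-hamiltonian.*

*Proof.* **Step 1: a path through $e$ and $z$ with local ends.** Each cluster and each local set contains at most one of $w_0,\dots,w_\ell$. Hence $e$ has at most $k-\ell=d$ vertices in each cluster, and $\{w_1,\dots,w_\ell\}$ is not local.

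Order $e$ as $u_1\dots u_k$, starting with $u_1=\min e$ and ending with $w_\ell,\dots,w_1$. Since $u_1+D\le w_1<w_\ell\le z$, the vertices $u_1$ and $w_1$ lie in two different clusters.

Extend $u_1\dots u_k$ to the right by applying Lemma 2 to $w_\ell,\dots,w_1$. If $z\notin e$, use the version that contains $z$. If $\{u_1,\dots,u_\ell\}$ is not local, also apply Lemma 2 to $u_\ell,\dots,u_1$, without inserting $z$, and attach the reversed path on the left. The two extensions add disjoint sets of vertices, because they use different clusters.

We obtain a path $P$ in $F+e$ that contains $z$. Its first $\ell$ vertices $L$ and its last $\ell$ vertices $R$ form disjoint local sets. In each block, $P$ uses at most $k$ vertices of $e$ and at most $k$ vertices of the sets $X_i\cup Y_i\cup S_i$. So at least $3k$ vertices of every block are unused.

**Step 2: closing the cycle.** Choose $a,b\in[M]$ such that $L\cup B_a$ and $R\cup B_b$ are local. Walk through the indices in unit steps from $b$ down to $1$, then up to $M$, then down to $a$. Every index is visited at least once and at most three times.

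Split the unused vertices of each $B_j$ into pieces of size at least $k$, one for each visit to $j$. List the pieces in the order of the walk, ordering each piece arbitrarily. This gives an ordering $Q$ of all vertices outside $P$.

Regard $R$ and $L$, ordered as in $P$, as the first and last pieces of the sequence $RQL$. Any $k$ consecutive vertices of this sequence lie in two neighbouring pieces, so they form a local edge. Its length is $n-|P|+2\ell\equiv\ell\pmod d$, where $|P|$ is the number of vertices of $P$. Thus $RQL$ is a path in $F$, and together with $P$ it forms a Hamilton cycle in $F+e$. $\square$

## 4. Proof of the theorem

**Upper bound.** By Lemma 1, $F$ is contained in an edge-maximal $k$-graph $H$ on $[n]$ that is not $\ell$-hamiltonian. By maximality, $H$ is $\ell$-hamiltonian saturated. By Lemma 3, no edge of $H$ is spread.

Cover an edge of $H$ greedily by intervals of $D$ consecutive integers, starting each interval at the smallest vertex of the edge not yet covered. At most $\ell$ intervals are used, since otherwise their starting points would show that the edge is spread. So every edge of $H$ lies in a union of $\ell$ such intervals, with repetitions allowed. There are at most $n^\ell$ such unions, and therefore
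$$|H|\le n^\ell\binom{\ell D}{k}.$$

**Lower bound** (as in [4]). Let $H$ be any $\ell$-hamiltonian saturated $k$-graph on $n$ vertices. Each non-edge $e$ lies on a Hamilton cycle of $H+e$, and shares $\ell$ vertices with the next edge of that cycle. Thus every $k$-set, whether or not it is an edge, contains an $\ell$-subset of some edge of $H$. It follows that
$$\binom nk\le|H|\binom k\ell\binom{n-\ell}{k-\ell}.$$
Since $\binom nk\binom k\ell=\binom n\ell\binom{n-\ell}{k-\ell}$, this gives $|H|\ge\binom k\ell^{-2}\binom n\ell$. $\blacksquare$
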